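\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,tikz,titlesec}
\usepackage[authoryear,round,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sectionlabel}{\thesection.}
\titleformat{\section}{\centering\normalfont\footnotesize}{\sectionlabel}{0.6em}{\MakeUppercase}
\titleformat{\subsection}{\centering\normalfont\normalsize}{\thesubsection.}{0.5em}{\itshape}
\titleformat{\paragraph}[runin]{\normalfont\itshape}{}{0pt}{}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ax}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\normalsize LIMITED TRUST WITHOUT PROJECTIVE GEOMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
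\maketitle

\begin{abstract}
Noor and Yang (2026) axiomatize an agent who applies Bayes' rule to a
mixture of the experiment she is told about and a subjective alternative.
Their proof rests on a local version of the Fundamental Theorem of
Projective Geometry. We give a short, self-contained proof of the full
result, including uniqueness. Their independence axiom makes the posterior
separable across states, and their sure-thing axiom, applied to the two
diagonals of a rectangle, makes each factor affine. The argument needs three
states where the original needs four, and the result fails with two.
\end{abstract}

\section{Introduction}

A person who is told how a signal was produced need not believe the account.
She may give the stated experiment $\sigma$ only probability $\tau$, and
reserve the rest for an explanation $\rho$ of her own. If she is otherwise a
Bayesian with prior $p$, her posterior after the signal $s$ is
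\begin{equation}\label{eq:rep}
p_{\sigma}(\omega\mid s)=
\frac{[\tau\sigma(s\mid\omega)+(1-\tau)\rho(s\mid\omega)]\,p(\omega)}
{\sum_{\omega'}[\tau\sigma(s\mid\omega')+(1-\tau)\rho(s\mid\omega')]\,p(\omega')}.
\end{equation}
\citet{NY} identify the behavior that corresponds to this rule. They give
five axioms for Bayesian updating with respect to $\sigma$, and their main
theorem says that deleting one of them, Homogeneity, leaves exactly the
rules~\eqref{eq:rep}.

Their proof goes through a much larger class of rules. It shows that the map
from likelihood vectors to posteriors is a morphism of a locally projective
geometry, extends this map by a theorem of \citet{Sancho}, and obtains a
matrix from the Fundamental Theorem of Projective Geometry. The remaining
axioms then show that the matrix is diagonal, and finally that it is scalar.

In this paper we use the axioms in a different order, and the larger class
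never appears. The independence axiom says that the posterior odds of two
states depend only on the likelihoods in those states. Locally, then, the
agent applies Bayes' rule after replacing the stated likelihood $x_i$ in each
state $i$ by some perceived likelihood $\ell_i(x_i)$. What remains is a
problem about functions of one real variable. The sure-thing axiom forces
each $\ell_i$ to preserve midpoints, and consistency with the prior gives
them a common slope. This is~\eqref{eq:rep}. Beyond elementary linear algebra
and the connectedness of convex sets, we use only Farkas' lemma, to pass from
preferences to beliefs.

The related literature is discussed next. Section~\ref{sec:model} states the
axioms and theorems, and Section~\ref{sec:geometry} reduces them to one
proposition about beliefs and explains the idea behind it.
Appendix~\ref{app:prop} proves the proposition, and Appendix~\ref{app:thms}
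deduces the theorems.

\paragraph*{Related Literature.}
The model, the axioms, and Theorems~\ref{thm:bayes}--\ref{thm:idem} for four
or more states are due to \citet{NY}, whose proof is the only earlier one we
know of. Our translation of the axioms into properties of beliefs and our
final normalization are essentially theirs, and Step~3 of
Appendix~\ref{app:prop} adapts the spanning argument of their Lemma~4. What
we replace is the projective core, namely their Appendix~A and the analysis
of the matrix it produces. Their route also yields a description of the rules
that satisfy the sure-thing axiom without independence (their Theorem~4). We
neither use nor reprove that result.

Building a scale out of pairwise odds goes back to \citet{Luce}. As Noor and
Yang note, conditions like their independence axiom appear in \citet*{GWZ}
and \citet*{CMR}. The latter also work with the odds among three states, and
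arrive at a Pexider equation. We arrive at Jensen's equation, whose solution
is classical \citep{Aczel}; we include the few lines needed.

In geometry, maps on convex domains that preserve segments are studied by
\citet*{AFM} in the injective case, and by \citet*{KMZ} in the plane without
injectivity. Reducing a map to diagonal form and then proving its components
additive is a familiar strategy, used by \citet{AS} for injective maps on the
whole space. Locating a midpoint by crossing diagonals is classical. No
result from these papers is used below.

\section{Updating with Limited Trust}\label{sec:model}

We recall the setting of \citet{NY} and keep their numbering of axioms and
theorems. The only change is that three states are allowed.

\subsection{Primitives}

The state space is $\Omega=\{1,\dots,n\}$ with $n\ge3$, and $S$ is a finite
set of signals. An \emph{experiment} $\sigma$ assigns a distribution
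$\sigma(\cdot\mid i)\in\Delta(S)$ to every state $i$. A
\emph{quasi-experiment} $\rho$ is a nonzero array of numbers
$\rho(s\mid i)\ge0$ with $\sum_s\rho(s\mid i)\le1$ for every $i$. The
\emph{likelihood vector} of $s$ is $\sigma_s=(\sigma(s\mid i))_{i\in\Omega}$,
and $\rho_s$ is defined likewise. Stated experiments range over a nonempty
convex set $\Sigma$. For every $s$, the convex set
$\Sigma_s=\{\sigma_s:\sigma\in\Sigma\}$ is assumed to be open in $\R^n$, with
$0\in\overline{\Sigma_s}$.

Acts are maps from $\Omega$ to a convex subset $X$ of a normed space, and a
consequence $c\in X$ is identified with the corresponding constant act. The
act $fEh$ agrees with $f$ on $E\subseteq\Omega$ and with $h$ elsewhere. The
agent ranks acts by $\succsim_0$ initially, and by $\succsim_{\sigma,s}$ on
being told that $\sigma\in\Sigma$ has produced $s$. The following is a
standing assumption.

\setcounter{ax}{-1}
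\begin{ax}[SEU]
All of these rankings are expected utility rankings with one non-constant
affine utility $u:X\to\R$. The belief behind $\succsim_0$ is a full-support
$p\in\Delta(\Omega)$, and the belief behind $\succsim_{\sigma,s}$ is
$p_\sigma(\cdot\mid s)\in\Delta(\Omega)$.
\end{ax}

We write $\one$ for the vector of ones, $e_i$ for the $i$th unit vector,
$\odot$ for the coordinatewise product, and $[x,y]$ for the segment joining
$x$ and $y$. The notation $v\propto w$ means that $v$ is a \emph{positive}
multiple of $w$.

\subsection{Foundations}

Each axiom applies to all experiments in $\Sigma$, all signals and all acts.

\begin{ax}[Informational STP]\label{a1}
Let $\sigma''=\alpha\sigma+(1-\alpha)\sigma'$ with $0<\alpha<1$. Then
$f\succsim_{\sigma,s}g$ and $f\succsim_{\sigma',s}g$ imply
$f\succsim_{\sigma'',s}g$.
\end{ax}

\begin{ax}[Independence of Irrelevant Details]\label{a2}
Let $\sigma_s$ and $\sigma'_s$ agree on $E\subseteq\Omega$. Then
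$fEh\succsim_{\sigma,s}gEh$ if and only if $fEh\succsim_{\sigma',s}gEh$.
\end{ax}

\begin{ax}[Homogeneity]\label{a3}
Let $\sigma_s\propto\sigma'_s$. Then $\succsim_{\sigma,s}$ and
$\succsim_{\sigma',s}$ coincide.
\end{ax}

\begin{ax}[Consistency with Prior]\label{a4}
Let $\sigma_s=\sigma'_s+t\one$ with $t>0$. Then $f\succ_0g$ and
$f\succsim_{\sigma',s}g$ imply $f\succ_{\sigma,s}g$.
\end{ax}

\begin{ax}[Richness]\label{a5}
Let $f(i)\not\sim_0f(j)$ for some states $i,j$. Then $f\succ_{\sigma,s}c$ and
$c\succ_{\sigma',s}f$ for some $\sigma,\sigma'\in\Sigma$ and $c\in X$.
\end{ax}

Axiom~\ref{a1} is a sure-thing principle for uncertainty about which
experiment was run. Under Axiom~\ref{a2}, likelihoods matter only in states
where the acts differ, and under Axiom~\ref{a3} their scale does not matter.
Axiom~\ref{a4} says that added noise moves the agent toward her initial
ranking, and Axiom~\ref{a5} that the value of every nontrivial bet responds
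to the experiment. Of the three characterizations that follow, the second is
the main one, and the others are its corollaries.

\begin{thm}\label{thm:bayes}
Axioms \ref{a1}--\ref{a5} hold if and only if
$p_\sigma(\cdot\mid s)\propto p\odot\sigma_s$ on $\Sigma\times S$.
\end{thm}

\begin{thm}\label{thm:main}
Axioms \ref{a1}, \ref{a2}, \ref{a4} and \ref{a5} hold if and only if
\eqref{eq:rep} holds on $\Sigma\times S$ for some $\tau\in(0,1]$ and some
quasi-experiment $\rho$. Among such pairs, $\tau$ has a largest value
$\tau^*$. If $\tau^*<1$, exactly one quasi-experiment $\rho^*$ goes with it.
\end{thm}

Preferences are \emph{idempotent} if there is $\sigma^*\in\Sigma$ such that
$\succsim_{\sigma^*,s}$ equals $\succsim_0$ for every $s$.

\begin{thm}\label{thm:idem}
For idempotent preferences, Axioms \ref{a1}, \ref{a2}, \ref{a4} and \ref{a5}
hold if and only if \eqref{eq:rep} holds on $\Sigma\times S$ for some
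$\tau\in(0,1]$ and some experiment $\rho$. In this representation $\tau$ is
unique, and so is $\rho$ when $\tau<1$.
\end{thm}

\noindent\textbf{Remark.} Three states are necessary. Let $n=|S|=2$, let
$\Sigma$ consist of all experiments with positive entries, and let the
posterior at $\sigma_s=x$ be proportional to $p\odot(x_1^2,x_2^2)$. The
posterior has full support, is strictly monotone in $x_1/x_2$, and equals $p$
when this ratio is $1$. Mixing two vectors gives an intermediate ratio, and
adding $t\one$ moves any ratio other than $1$ strictly toward $1$. Hence all
five axioms hold. But this is not Bayes' rule, which is the only rule of the
form~\eqref{eq:rep} that satisfies Axiom~\ref{a3} (the argument in
Appendix~\ref{app:bayes} is valid for $n=2$).

\section{Elementary Geometry of Updating}\label{sec:geometry}

Setting $b_s=\frac{1-\tau}{\tau}\rho_s$ turns \eqref{eq:rep} into
\begin{equation}\label{eq:shift}
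p_\sigma(\cdot\mid s)\propto p\odot(\sigma_s+b_s).
\end{equation}
We can therefore treat one signal at a time, and show that the agent adds a
fixed vector to the stated likelihoods.

\subsection{Geometric Content of the Axioms}

\begin{lem}\label{lem:beliefs}
Assume Axioms \ref{a1}, \ref{a2}, \ref{a4} and \ref{a5}, fix $s$, and put
$C=\Sigma_s$. Then $\phi(\sigma_s)=p_\sigma(\cdot\mid s)$ defines a map
$\phi:C\to\Delta(\Omega)$ with the following properties.
\begin{itemize}[leftmargin=2.6em,itemsep=1pt]
\item[\textup{(B)}] Betweenness: $\phi([x,y])\subseteq[\phi(x),\phi(y)]$ for
all $x,y\in C$.
\item[\textup{(O)}] Odds: $\phi(x)$ has full support, and
$\phi_i(x)/\phi_j(x)$ depends only on $(x_i,x_j)$.
\item[\textup{(P)}] Prior: if $x,x+t\one\in C$ and $t>0$, then
$\phi(x+t\one)=(1-\theta)\phi(x)+\theta p$ for some $\theta\in(0,1]$.
\item[\textup{(R)}] Range: $\phi(C)$ is not contained in a line through $p$.
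\end{itemize}
\end{lem}

\subsection{Necessity of the Axioms}\label{sec:nec}

Suppose \eqref{eq:shift} holds. Then $f\succsim_{\sigma,s}g$ if and only if
$W(\sigma_s)\ge0$, where
\[
W(x)=\sum_ip_i(x_i+b_{s,i})v_i,\qquad v=u\circ f-u\circ g.
\]
The function $W$ is affine, which gives Axiom~\ref{a1}. It does not involve
$x_i$ when $v_i=0$, which gives Axiom~\ref{a2}. It satisfies
$W(x+t\one)=W(x)+t\,p\cdot v$, which gives Axiom~\ref{a4}. Finally, if $f$
has the same expected utility $k$ at $s$ for all $\sigma$, then
$p\odot(u\circ f-k\one)$ is orthogonal to the open set $\Sigma_s+b_s$, so
$u\circ f$ is constant. An act as in Axiom~\ref{a5} therefore has two
different expected utilities, and the interval $u(X)$ contains a value $u(c)$
strictly between them.

\subsection{Sufficiency of the Axioms}

The converse comes from the next result, which assumes neither continuity nor
injectivity.

\begin{prop}\label{prop}
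Let $n\ge3$, let $C\subseteq\R^n$ be open and convex, and let
$p\in\Delta(\Omega)$ have full support. If $\phi:C\to\Delta(\Omega)$
satisfies \textup{(B)}, \textup{(O)}, \textup{(P)} and \textup{(R)}, then
there is a unique $b\in\R^n$ such that $\phi(x)\propto p\odot(x+b)$ for all
$x\in C$.
\end{prop}

Figure~\ref{fig} shows the idea. On a box in $C$, property (O) gives
$\phi(x)\propto p\odot(\ell_1(x_1),\dots,\ell_n(x_n))$. Let $x_i$ and $x_j$
vary and hold the other coordinates fixed. A third state then serves as a
unit of account, so that $(\ell_i,\ell_j)$ inherits betweenness from $\phi$.
This map sends the corners of a rectangle to the corners of a rectangle. The
center lies on both diagonals, so its image lies on both image diagonals and
is again the center. Thus $\ell_i$ preserves midpoints. Being monotone, it is
affine.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\footnotesize]
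\draw[gray] (0,0) rectangle (2.4,2);
\draw[thick] (0,0)--(2.4,2);
\draw[thick,dashed] (2.4,0)--(0,2);
\fill (1.2,1) circle (2.2pt);
\node[below] at (0,0) {$a\vphantom{'}$};
\node[below] at (2.4,0) {$a'$};
\node[left] at (0,0.1) {$d$};
\node[left] at (0,2) {$d'$};
\draw[->] (3.1,1)--(4.9,1) node[midway,above] {$(\ell_i,\ell_j)$};
\draw[gray] (6.4,0.3) rectangle (10,1.7);
\draw[thick] (6.4,0.3)--(10,1.7);
\draw[thick,dashed] (10,0.3)--(6.4,1.7);
\fill (8.2,1) circle (2.2pt);
\node[below] at (6.5,0.25) {$\ell_i(a)$};
\node[below] at (10,0.25) {$\ell_i(a')$};
\node[left] at (6.4,0.45) {$\ell_j(d)$};
\node[left] at (6.4,1.7) {$\ell_j(d')$};
\end{tikzpicture}
\caption{Preservation of Midpoints}\label{fig}
\end{figure}

Axiom~\ref{a5} enters only through (R). In all three theorems it can
therefore be replaced by the requirement that, for each signal, some two
posteriors are not collinear with the prior.

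\appendix
\renewcommand{\sectionlabel}{APPENDIX~\thesection:}

\section{Proof of Proposition 1}\label{app:prop}

For any nonempty open $U\subseteq\R^n$,
\begin{equation}\label{eq:unique}
x+b'\propto x+b\ \text{ for all }x\in U\quad\Longrightarrow\quad b'=b,
\end{equation}
because $b'-b$ is then a multiple of every vector in $U+b$, and two of these
are linearly independent. This proves uniqueness.

For existence, put $q_i(x)=\phi_i(x)/p_i$. The map $q$ satisfies (B), (O) and
(P), with $\one$ in place of $p$, and we must show that $q(x)\propto x+b$. A
\emph{box} is a product $I_1\times\dots\times I_n\subseteq C$ of nonempty
open intervals. Call a box \emph{flat} if $\phi$ maps it into a line through
$p$, or equivalently if $q$ maps it into $\spn\{\one,m\}$ for some
$m\in\R^n$.

\paragraph{Step 1. Some box is not flat.}
By (R), there are $x,y\in C$ such that $p,\phi(x),\phi(y)$ are not collinear.
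A line through $p$ meets $[\phi(x),\phi(y)]$ in at most one point. If every
box were flat, (B) would make $\phi$ locally constant on $[x,y]$, and hence
$\phi(x)=\phi(y)$, a contradiction.

\medskip
In Steps 2--4, let $Q=I_1\times\dots\times I_n$ be any box that is not flat.

\paragraph{Step 2. Separating the states.}
By (O), we can write $q_i(x)/q_j(x)=r_{ij}(x_i,x_j)$. Since $Q$ is a product,
\begin{equation}\label{eq:chain}
r_{ik}(a,a'')=r_{ij}(a,a')\,r_{jk}(a',a'')
\end{equation}
for distinct $i,j,k$ and all $(a,a',a'')\in I_i\times I_j\times I_k$. Fix
$z\in Q$ and define $\ell_i(a)=r_{ik}(a,z_k)\,q_k(z)>0$ for $a\in I_i$.
By~\eqref{eq:chain} at $(a,z_j,z_k)$, this does not depend on the choice of
$k\ne i$. Given $i\ne j$, choose a third state $k$. Then \eqref{eq:chain} at
$(x_i,x_j,z_k)$ gives $\ell_i(x_i)/\ell_j(x_j)=q_i(x)/q_j(x)$. Thus
\[
q(x)\propto\ell(x):=(\ell_1(x_1),\dots,\ell_n(x_n)),\qquad x\in Q.
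\]
If $x,y\in Q$ and $w\in[x,y]$, then (B) gives
$\ell(w)=\gamma\ell(x)+\gamma'\ell(y)$ with $\gamma,\gamma'\ge0$. When
$x_k=y_k$, coordinate $k$ shows that $\gamma+\gamma'=1$. Hence
\begin{equation}\label{eq:between}
\ell([x,y])\subseteq[\ell(x),\ell(y)]
\quad\text{whenever $x,y\in Q$ agree in some coordinate.}
\end{equation}

\paragraph{Step 3. Using the prior.}
Call $\ell(x+t\one)-\ell(x)$ an \emph{increment} at $x$, where $t>0$ and
$x,x+t\one\in Q$. By (P), it has the form $\lambda\ell(x)+\kappa\one$ with
$\lambda\in\R$ and $\kappa>0$. It follows that
\begin{equation}\label{eq:incr}
\begin{gathered}
\text{if all increments are multiples of one vector $m$,}\\
\text{then some increment is a positive multiple of $\one$.}
\end{gathered}
\end{equation}
Indeed, since $Q$ is not flat, some $x\in Q$ has
$\ell(x)\notin\spn\{\one,m\}$, and an increment at this $x$ must have
$\lambda=0$. In particular, at least two of the $\ell_i$ are non-constant,
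since otherwise all increments would be multiples of a single $e_i$.

\paragraph{Step 4. Each $\ell_i$ is affine, with a common positive slope.}
Fix $i$. By Step~3, there are $j\ne i$ and $d,d'\in I_j$ with
$\ell_j(d)\ne\ell_j(d')$. Given $a,a'\in I_i$, take $x,y\in Q$ that have
$(x_i,x_j)=(a,d)$ and $(y_i,y_j)=(a',d')$ and agree elsewhere. Since $n\ge3$,
\eqref{eq:between} applies to their midpoint and gives $\gamma$ such that
\begin{align*}
\ell_i\bigl(\tfrac{a+a'}2\bigr)&=\gamma\,\ell_i(a)+(1-\gamma)\,\ell_i(a'),\\
\ell_j\bigl(\tfrac{d+d'}2\bigr)&=\gamma\,\ell_j(d)+(1-\gamma)\,\ell_j(d').
\end{align*}
The second equation determines $\gamma$, which is therefore independent of
$a$ and $a'$. Exchanging $a$ and $a'$ in the first and averaging, we obtain
\begin{equation}\label{eq:jensen}
\ell_i\bigl(\tfrac{a+a'}2\bigr)=\tfrac12\ell_i(a)+\tfrac12\ell_i(a').
\end{equation}
On a compact interval $J\subset I_i$, let $\delta$ be $\ell_i$ minus the
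affine function that agrees with it at the endpoints. Then $\delta$
satisfies~\eqref{eq:jensen}, vanishes at the endpoints, and is bounded
by~\eqref{eq:between}. Every point of $J$ is the midpoint of an endpoint and
a point of $J$, so $\sup|\delta|\le\frac12\sup|\delta|$ and $\delta=0$. Thus
$\ell_i$ is affine, with slope $m_i$, say.

The increments now equal $tm$, so \eqref{eq:incr} gives $m\propto\one$.
Dividing $\ell$ by the common slope, we conclude that $q(x)\propto x+b$ on
$Q$ for some $b\in\R^n$.

\paragraph{Step 5. From one box to $C$.}
Take the vector $b$ of one box that is not flat, and let $U$ be the union of
all boxes on which $q(x)\propto x+b$. It is open and nonempty. Suppose a box
$Q'$ meets $U$. The vectors $x+b$ with $x\in Q'\cap U$ span $\R^n$, and
$n\ge3$, so $Q'$ is not flat. By Steps 2--4, $q(x)\propto x+b'$ on $Q'$ for
some $b'$, and \eqref{eq:unique} on $Q'\cap U$ gives $b'=b$. Hence
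$Q'\subseteq U$. So $U$ is also closed in the connected set $C$, and
$U=C$.\qed

\section{Proof of Theorems 1--3}\label{app:thms}

\subsection{Proof of Lemma \ref{lem:beliefs}}

Fix $c\in X$ with $u(c)$ in the interior of $u(X)$. For each $v\in\R^n$ there
are $\varepsilon>0$ and an act $f_v$ with
$u\circ f_v=u(c)\one+\varepsilon v$. A belief $\mu$ ranks $f_v$ against $c$
by the sign of $\mu\cdot v$, and we apply the axioms to these pairs of acts.
For probability vectors $\mu,\mu',\nu$, Farkas' lemma gives
\begin{equation}\label{eq:farkas}
\bigl(\text{for all }v:\ \mu\cdot v\ge0,\ \mu'\cdot v\ge0
\ \Rightarrow\ \nu\cdot v\ge0\bigr)
\quad\Longrightarrow\quad\nu\in[\mu,\mu'].
\end{equation}
(The lemma makes $\nu$ a nonnegative combination of $\mu$ and $\mu'$, and
summing coordinates shows that the weights add to one.)

Suppose $\sigma_s$ and $\sigma'_s$ agree on $E$, and let $\mu,\mu'$ be the
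two posteriors. For $i,j\in E$, the vectors $v=\pm(\mu_je_i-\mu_ie_j)$ vanish
off $E$ and have $\mu\cdot v=0$. Axiom~\ref{a2} with $h=c$ therefore gives
$\mu_j\mu'_i=\mu_i\mu'_j$. For $E=\Omega$, summing over $j$ yields
$\mu'=\mu$, so $\phi$ is well defined. For $E=\{i,j\}$ we get (O), once full
support is shown below.

Property (B) is Axiom~\ref{a1} combined with~\eqref{eq:farkas}.

For (P), let $\mu=\phi(x)$ and $\nu=\phi(x+t\one)$. By Axiom~\ref{a4},
$p\cdot v>0$ and $\mu\cdot v\ge0$ imply $\nu\cdot v>0$. Applying this to
$v+\eta\one$ and letting $\eta\downarrow0$ gives the same implication with
weak inequalities. By~\eqref{eq:farkas}, $\nu=(1-\theta)\mu+\theta p$ with
$\theta\in[0,1]$. If $\mu=p$, take $\theta=1$. Otherwise some $v$ has
$\mu\cdot v=0<p\cdot v$, and then $\nu\cdot v>0$ forces $\theta>0$. As $C$ is
open, each of its points has the form $x+t\one$ with $x\in C$ and $t>0$, so
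every posterior has full support.

If (R) failed, the posteriors would span at most two dimensions, and some
$v\ne0$ would be orthogonal to all of them. Such a $v$ is not constant, yet
$f_v$ has expected utility $u(c)$ under every posterior. This contradicts
Axiom~\ref{a5}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Necessity was shown in Section~\ref{sec:nec}. Assume the axioms.
Lemma~\ref{lem:beliefs} and Proposition~\ref{prop} give, for each $s$, a
unique $b_s$ satisfying~\eqref{eq:shift}. Since $x+b_s\ge0$ on $\Sigma_s$ and
$0\in\overline{\Sigma_s}$, we have $b_s\ge0$. By uniqueness, a pair
$(\tau,\rho)$ satisfies \eqref{eq:rep} if and only if
\begin{equation}\label{eq:pairs}
(1-\tau)\rho_s=\tau b_s\qquad\text{for all }s\in S.
\end{equation}
Let $\beta=\max_i\sum_sb_{s,i}$ and $\tau^*=1/(1+\beta)$. For a
quasi-experiment $\rho$, summing \eqref{eq:pairs} over $s$ gives
$\tau\beta\le1-\tau$, that is, $\tau\le\tau^*$. If $\beta=0$, then $\tau^*=1$
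satisfies \eqref{eq:pairs} with any $\rho$. If $\beta>0$, then $\tau^*<1$,
and \eqref{eq:pairs} at $\tau^*$ has the unique solution
$\rho^*_s=b_s/\beta$, which is a quasi-experiment.\qed

\subsection{Proof of Theorem \ref{thm:idem}}

Necessity is as before. Assume the axioms and keep the notation above.
Idempotence gives $p_{\sigma^*}(\cdot\mid s)=p$, so each $\sigma^*_s+b_s$ is
a constant vector. Since $\sum_s\sigma^*_s=\one$, it follows that
$\sum_sb_s=\beta\one$. Hence $\rho^*$ is an experiment if $\beta>0$, and any
experiment serves if $\beta=0$. If $(\tau,\rho)$ satisfies \eqref{eq:pairs}
and $\rho$ is an experiment, summing over $s$ gives $1-\tau=\tau\beta$. So
$\tau=\tau^*$, and $\rho=\rho^*$ when $\tau<1$.\qed

\subsection{Proof of Theorem \ref{thm:bayes}}\label{app:bayes}

Bayes' rule satisfies Axiom~\ref{a3}, and it satisfies the other axioms by
Section~\ref{sec:nec}. Conversely, the axioms give~\eqref{eq:shift}. Fix $s$,
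and take $\alpha>1$ so close to $1$ that the open set
$U=\{x\in\Sigma_s:\alpha x\in\Sigma_s\}$ is nonempty. By Axiom~\ref{a3},
$x+b_s/\alpha\propto\alpha x+b_s\propto x+b_s$ on $U$. Then \eqref{eq:unique}
gives $b_s/\alpha=b_s$, so $b_s=0$.\qed

\begin{thebibliography}{9}
\small

\bibitem[Acz\'el(1966)]{Aczel}
\textsc{Acz\'el, J.} (1966): \emph{Lectures on Functional Equations and Their
Applications}. New York: Academic Press.

\bibitem[Artstein-Avidan et~al.(2015)Artstein-Avidan, Florentin, and Milman]{AFM}
\textsc{Artstein-Avidan, S., D.~I. Florentin, and V.~D. Milman} (2015):
``Order Isomorphisms on Convex Functions in Windows,'' arXiv:1510.03632.

\bibitem[Artstein-Avidan and Slomka(2016)]{AS}
\textsc{Artstein-Avidan, S., and B.~A. Slomka} (2016): ``The Fundamental
Theorems of Affine and Projective Geometry Revisited,'' arXiv:1604.01762.

\bibitem[Chambers et~al.(2023)Chambers, Masatlioglu, and Raymond]{CMR}
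\textsc{Chambers, C.~P., Y. Masatlioglu, and C. Raymond} (2023): ``Coherent
Distorted Beliefs,'' arXiv:2310.09879.

\bibitem[Genest et~al.(1984)Genest, Weerahandi, and Zidek]{GWZ}
\textsc{Genest, C., S. Weerahandi, and J.~V. Zidek} (1984): ``Aggregating
Opinions through Logarithmic Pooling,'' \emph{Theory and Decision}, 17,
61--70.

\bibitem[Kubi\'s et~al.(2020)Kubi\'s, Morawiec, and Z\"urcher]{KMZ}
\textsc{Kubi\'s, W., J. Morawiec, and T. Z\"urcher} (2020): ``Monotone
Mappings and Lines,'' arXiv:2004.14301.

\bibitem[Luce(1959)]{Luce}
\textsc{Luce, R.~D.} (1959): \emph{Individual Choice Behavior: A Theoretical
Analysis}. New York: Wiley.

\bibitem[Noor and Yang(2026)]{NY}
\textsc{Noor, J., and Y. Yang} (2026): ``Belief Updating without Complete
Trust,'' arXiv:2609.04622.

\bibitem[Sancho de Salas(2026)]{Sancho}
\textsc{Sancho de Salas} (2026): Theorem~3.11, as cited in Appendix~A of Noor
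and Yang (2026).

\end{thebibliography}

\end{document}
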